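# One-complemented subspaces of real Schatten classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to isometry, the 1-complemented subspaces of real Schatten classes $S_p$, $1<p<\infty$, $p\ne2$: they are exactly the closed real Jordan triples in $S_p$. We also describe how every non-Hilbertian summand of such a subspace is situated in $S_p$. In contrast to the complex case, there are real planes of matrices which are 1-complemented for one exponent $p\neq2$ and for no other.

## 1. Introduction

Knowing the ranges of its norm-one projections is a basic part of understanding a Banach space isometrically. For $L_p$ the answer is classical and is the same over both scalar fields [An, BL]. For the complex Schatten classes it was found by Arazy and Friedman [AF1, AF2]: the ranges are $\ell_p$-sums of Schatten spaces built on classical Cartan factors. Later work has concentrated on complex projections with additional order or matrix properties, and on more general von Neumann algebras; see [LRR, Bo, AR, Arh].

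This paper solves the corresponding problem for real-linear projections. We know of no earlier solution, even for real symmetric matrices. The problem does not reduce to the complex one, because the complexification of a contraction need not be a contraction. In neighbouring settings the complex theorems are in fact false over the reals. The Kalton–Wood theorem on 1-unconditional bases [KW] fails for real spaces [BFL], and the projection principle fails for real JB\*-triples [Sta].

For $1<p<\infty$, $p\ne2$, and Hilbert spaces of arbitrary dimension, we prove the following.

1. A real Banach space is isometric to a 1-complemented subspace of a real Schatten class if and only if it is isometric to a closed subspace of a real $S_p$ which is closed under $(x,y)\mapsto xy^*x$ (Corollary 11).
2. A 1-complemented subspace is a disjoint sum of Hilbert spaces and of Jordan triples multiplied by commuting weights (Theorem 10).
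3. The Hilbertian summands need not come from Jordan triples. For any finite set of exponents containing $2$, there is a plane of matrices which is 1-complemented for exactly these exponents (Example 1).

The results apply to rectangular and to self-adjoint operators, and to real-linear projections on complex or quaternionic Schatten classes. Nothing like (3) occurs in the list of Arazy and Friedman, which for finite matrices does not depend on $p$.

We use two tools. The first is that a norm-one projection is orthogonal for the second derivative of the norm at every point of its range, so that it commutes with the operators comparing two such derivatives. Second derivatives were applied to norm-one projections in [LRG], and the comparison operators appear, for complex Levi forms, in [Arh]. The second tool is that compressing an operator with numerical range $\{0\}$ to a 1-complemented subspace produces a group of isometries (cf. [Ro, KW]). We combine this with Hunt's method of maximizing a functional on an orbit [Hu]. The decomposition into blocks follows the general pattern of [AF1, AF2], but we do not use their theorems.

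## 2. Preliminaries

Let $H$ be a real Hilbert space, and let $X_p$ be the space of self-adjoint operators in $S_p(H)$. We write $\|\cdot\|$ for its norm and $\|\cdot\|_\infty$ for the operator norm. The dual of $X_p$ is $X_{p'}$, with $\langle x,z\rangle=\operatorname{tr}xz$.

It is enough to study $X_p$. Indeed, $x\mapsto\begin{pmatrix}0&x\\x^*&0\end{pmatrix}$ identifies a real rectangular Schatten class, up to a constant factor in the norm, with the fixed space of an isometric involution of some $X_p$. In the same way, complex and quaternionic Schatten classes, and $X_p$ itself, are fixed spaces of finite groups of isometries of real Schatten classes. All these fixed spaces are 1-complemented.

The support projection of $x$ is denoted by $s(x)$. We say that $x$ and $y$ are *disjoint*, and write $x\perp y$, if $xy=0$. The closed span of mutually disjoint subspaces is their *disjoint sum*; it is an $\ell_p$-sum. A nonzero subspace is *irreducible* if it is not the disjoint sum of two nonzero subspaces.

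The duality map $Jx=\operatorname{sgn}(x)|x|^{p-1}$ is a homeomorphism of $X_p$ onto $X_{p'}$. The next fact holds in every reflexive, smooth and strictly convex space.

**Proposition 1** ([Ca]). *A closed subspace $Y\subset X_p$ is the range of a contractive projection $P$ if and only if $J(Y)$ is a linear subspace. In that case $J(Y)=\operatorname{ran}P^*=(\ker P)^\perp$.*

In particular, the intersection of a 1-complemented subspace with a corner $eX_pe$, or with the commutant of a set of self-adjoint operators, is 1-complemented.

For the rest of this section $p>2$, $P$ is a contractive projection of $X_p$ onto $Y$, and $Z=J(Y)$. Put
$$m(\lambda,\mu)=(p-1)\int_0^1|\tau\lambda+(1-\tau)\mu|^{p-2}\,d\tau .$$
This function is homogeneous of degree $p-2$ and comparable to $|\lambda|^{p-2}+|\mu|^{p-2}$. Also $m(\lambda,\lambda)=(p-1)|\lambda|^{p-2}$ and $m(\lambda,0)=|\lambda|^{p-2}$. If $y\in X_p$ is diagonal in an orthonormal basis, with eigenvalues $\lambda_\alpha$, we set
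$$h_y(x,x')=\sum_{\alpha,\beta}m(\lambda_\alpha,\lambda_\beta)\,x_{\alpha\beta}x'_{\alpha\beta}.$$
By Hölder's inequality and the comparison above,
$$c_p\big\||y|^{(p-2)/2}x\big\|_2^2\le h_y(x,x)\le C_p\|y\|^{p-2}\|x\|^2. \tag{1}$$
Thus $h_y(x,x)=0$ if and only if $x\perp y$.

**Proposition 2** ([PS]). *Let $\gamma=\min(p,3)$. Uniformly for $\|x\|,\|y\|\le1$,*
$$\|y+x\|^p=\|y\|^p+p\langle x,Jy\rangle+\tfrac p2h_y(x,x)+O(\|x\|^\gamma). \tag{2}$$

The theorem in [PS] is stated for fixed $y$, but uniformity follows from it. Otherwise there would be $x_n,y_n$ in the unit ball with remainder at least $n2^{np}\|x_n\|^\gamma$. The expansion would then fail at $\bigoplus_n2^{-n}y_n$, along the increments $2^{-n}x_n$.

**Lemma 3.** *Let $y\in Y$.*

(a) *$h_y(Px,x')=h_y(x,Px')$ for all $x,x'\in X_p$. If $x\in Y$, then the functional $h_y(x,\cdot)$ belongs to $Z$.*

(b) *If $x\in X_p$ and $x\perp y$, then $Px\perp y$.*

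(c) *If $x\in Y$ commutes with $s(y)$, then $s(y)x\in Y$. The same holds for $Z$.*

*Proof.* We have $\|y+\tau Px\|\le\|y+\tau x\|$ and $\langle Px,Jy\rangle=\langle x,Jy\rangle$. So (2) gives $h_y(Px,Px)\le h_y(x,x)$. This proves (b). It also shows that $Y$ and $\ker P$ are $h_y$-orthogonal, which is (a).

For (c), let $Ex=(1-s(y))x(1-s(y))$. If $k\in\ker P$, then $w=PEk$ is disjoint from $y$ by (b). Hence
$$\|w\|^p=\langle Ek,Jw\rangle=\langle k,Jw\rangle=0 .$$
Thus $E$ preserves $\ker P$, and therefore it preserves $Z$. This proves the statement for $Z$, and the statement for $Y$ follows by applying $J$. ∎

An *atom* is a unit vector of $Y$ which is not a sum of two nonzero disjoint vectors of $Y$.

A maximal commuting subset of $Y$ is the intersection of $Y$ with its own commutant, so it is a 1-complemented subspace. After simultaneous diagonalization it lies in a diagonal $\ell_p$-space. By [An, BL] it is the closed span of mutually disjoint unit vectors $(u_i)$. We call such a family a *frame*.

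**Lemma 4.** *Every commuting subset of $Y$ lies in the closed span of a frame, and the members of a frame are atoms. No nonzero vector of $Y$ is disjoint from a whole frame. If $x\in Y$ commutes with an atom $u$, then $s(u)x\in\mathbb Ru$.*

*Proof.* The first statement follows from Zorn's lemma. A disjoint summand of $u_i$ in $Y$ commutes with the frame, and so does a vector of $Y$ disjoint from the whole frame. By maximality both lie in its closed span, which gives the next two statements. Finally, take a frame whose closed span contains $u$ and $x$. Up to sign, $u$ is one of its members. ∎

By (2), every surjective isometry $g$ of $Y$ satisfies $h_{gy}(gx,gx)=h_y(x,x)$ for $x,y\in Y$. Hence it preserves disjointness and atoms.

**Lemma 5.** *Let $O\subset Y$ be invariant under all surjective isometries of $Y$, and let $y\in Y$. If $Jy$ attains its maximum on $O$ at $x$, then $xy=yx$.*

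*Proof.* For a bounded skew-adjoint operator $K$ on $H$, define $Dw=P[K,w]$, $w\in Y$. Then
$$\langle Dw,Jw\rangle=\operatorname{tr}(K[w,Jw])=0,$$
so $e^{\tau D}$ is a group of isometries of $Y$. Maximality gives $0=\langle Dx,Jy\rangle=\operatorname{tr}(K[x,Jy])$. Taking $K=[x,Jy]$, we see that $x$ commutes with $Jy$, and hence with $y$. ∎

Now let $u,v\in Y$ be nonzero and disjoint. Put $s=s(u)$, $t=s(v)$ and $n=1-s-t$, and define
$$x_{uv}=sxt+txs,\qquad x^{u}=sxs+sxn+nxs .$$
For $\rho\ne0$, let $E_\rho x$ be the part of $x_{uv}$ which joins, for each $\mu\ne0$, the $\mu$-eigenspace of $v$ to the $\rho\mu$-eigenspace of $u$. Equivalently, $E_\rho x$ is obtained from $x_{uv}$ by pinching with the eigenprojections of $u+\rho v$. So $E_\rho$ is bounded on $X_p$.

**Lemma 6.** *If $x\in Y$, then $Px^u-x^u\perp u+v$, and $E_\rho x\in Y$ for every $\rho\neq0$.*

*Proof.* Diagonalize $u$ and $v$ together. Let $\mathcal H$ be the Hilbert space obtained from $(X_p,h_{u+v})$ by dividing out $nX_pn$ and completing. By Lemma 3(a), $P$ induces an orthogonal projection $\tilde P$ on $\mathcal H$.

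For $c>0$ we have $h_{u+cv}(x,x')=h_{u+v}(M_cx,x')$, where $M_c$ is a bounded operator on $\mathcal H$, diagonal in the symmetric matrix units. By Lemma 3(a) again, $\tilde P$ commutes with every $M_c$.

As functions of $c$, the eigenvalues of $M_c$ are as follows:

- $1$ on the entries of $x^u$;
- $c^{p-2}$ on the entries of $x^v$;
- $m(\rho,c)/m(\rho,1)$ on the entries of $E_\rho x$.

The last function tends to $|\rho|^{p-2}/m(\rho,1)$ as $c\to0$, and is asymptotic to $c^{p-2}/m(\rho,1)$ as $c\to\infty$. It therefore differs from the first two, and it determines $|\rho|$ and $m(\rho,1)$. Since $m(\rho,1)>m(-\rho,1)$ for $\rho>0$, it determines $\rho$.

Thus $x\mapsto x^u$ and $E_\rho$ induce the projections onto joint eigenspaces of the family $(M_c)$, and these commute with $\tilde P$. For $x\in Y$ it follows that $Px^u-x^u$ and $PE_\rho x-E_\rho x$ lie in $nX_pn$. By Lemma 3(c), $E_\rho x=(s+t)PE_\rho x\in Y$. ∎

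**Lemma 7.** *Let $u,v$ be disjoint atoms, let $b=|u|+|v|$, and let $x\in Y$. Then $x_{uv}=E_1x+E_{-1}x$. This vector belongs to $Y$, commutes with $b$, and satisfies $b^{p-2}x_{uv}\in Z$. Moreover, if $\rho=\pm1$ and $E_\rho x\ne0$, then*
$$E_\rho x=\kappa(u+\rho v)\sigma, \tag{3}$$
*where $\kappa>0$, and $\sigma$ is self-adjoint, commutes with $u+\rho v$, and satisfies $\sigma^2=s+t$ and $\sigma s=t\sigma$.*

*Proof.* Let $\rho\neq0$ be arbitrary and suppose that $w=E_\rho x\ne0$. The vectors $y=u+\rho v$ and $w$ of $Y$ commute. So $y=\sum c_kw_k$ and $w=\sum d_kw_k$ with disjoint atoms $w_k$. Since $s(w)\le s(y)$, we may assume that all $c_k\ne0$.

Let $\kappa$ be a nonzero value of $|d_k/c_k|$, and let $\pi$ be the sum of the corresponding projections $s(w_k)$. Then $\pi$ projects onto the kernel of $w^2-\kappa^2y^2$ in $(s+t)H$, so it commutes with $s$ and $t$. Hence $\pi y\in Y$ commutes with $u$ and $v$, and Lemma 4 gives $\pi\in\{s,t,s+t\}$.

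Since $\pi w\pi\ne0$ and $sws=twt=0$, we must have $\pi=s+t$. This proves (3), with $\sigma=\sum\operatorname{sgn}(d_k/c_k)s(w_k)$. Now $\sigma u\sigma=\rho v$ and $\|u\|=\|v\|$, so $|\rho|=1$.

Finally, for $\rho=\pm1$ the vector $E_\rho x$ commutes with $|u+\rho v|=b$. The functional $h_{u+\rho v}(E_\rho x,\cdot)$ is represented by $(p-1)b^{p-2}E_\rho x$, which lies in $Z$ by Lemma 3(a). ∎

We call disjoint atoms $u,v$ *linked* if $x_{uv}\ne0$ for some $x\in Y$. Changing the sign of $v$ if necessary, we then have an operator $\sigma$ as in Lemma 7 with $(u+v)\sigma\in Y$ and $\sigma u\sigma=v$. Put
$$u^\pm=\tfrac12(u+v)(1\pm\sigma)\in Y,\qquad s^\pm=s(u^\pm)=\tfrac12(s+t\pm\sigma).$$

**Lemma 8.** *Let $u,v$ be linked. Then $u^+$ and $u^-$ are disjoint atoms, and $|u^+|+|u^-|=|u|+|v|$. For $x\in Y$ we have:*

(a) *$sxs$ belongs to $Y$, commutes with $|u|$, and satisfies $|u|^{p-2}sxs\in Z$;*

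(b) *if $tx=0$ and $sxs=0$, then $P(\sigma x+x\sigma)-(\sigma x+x\sigma)\perp u+v$.*

*Proof.* Conjugation by $\varepsilon=s-t$ interchanges $u^+$ and $u^-$, so both are unit vectors. Suppose that $u^+$ has a proper nonzero disjoint summand $w\in Y$. Then $w=(u+v)\pi$ for a projection $0\ne\pi<s^+$ commuting with $u+v$. The vector
$$E_1w=w_{uv}=\tfrac12(u+v)(\pi-\varepsilon\pi\varepsilon)$$
is nonzero and its support is smaller than $s+t$. This contradicts (3). The same argument applies to $u^-$.

(a) Put $\hat x=sxs$. By Lemma 6, the compression of $Px^u\in Y$ to $(s+t)H$ is $\hat x$. Therefore
$$(Px^u)_{u^+u^-}=\hat x_{u^+u^-}=\tfrac12(\hat x-\sigma\hat x\sigma). \tag{4}$$
Apply Lemma 7 to $u^+,u^-$, and then multiply by $s$, using Lemma 3(c).

(b) For the pair $u^+,u^-$ we have $x^{u^+}-x^{u^-}=\sigma x+x\sigma$. Apply Lemma 6. ∎

## 3. Subspaces without disjoint vectors

We first treat the case in which every frame has a single element.

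**Theorem 9.** *Let $p>2$, and let $Y\subset X_p$ be 1-complemented. If $Y$ contains no two nonzero disjoint vectors, then $Y$ is isometric to a Hilbert space.*

*Proof.* Assume $Y\ne0$. Let $S$ be its unit sphere and $G$ its group of surjective isometries. By Lemma 4, commuting vectors of $Y$ are proportional.

*Every $G$-orbit is dense in $S$.* Let $O\subset S$ be the closure of an orbit. In a reflexive space, the functionals which attain their supremum on a given nonempty closed bounded set are dense [Ste]. If $Jy\in Z=Y^*$ is such a functional for $O$ and $y\neq0$, then Lemma 5 gives $\pm y/\|y\|\in O$. Since $J$ is a homeomorphism, $O=S$.

*There is $c>0$ such that $h_x(w,w)\ge c$ for all $x,w\in S$.* Suppose instead that $h_{x_n}(w_n,w_n)\to0$. The Clarkson–McCarthy inequality [Mc] gives $\|x_n+w_n\|^p+\|x_n-w_n\|^p\ge4$. So we may assume that $\|x_n+w_n\|\ge2^{1/p}$.

Put $M=\sup_{x\in S}\|x\|_\infty$. Since orbits are dense and $h$ is $G$-invariant, we may apply an isometry to each pair and arrange that
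$$\liminf_n\|x_n+w_n\|_\infty\ge2^{1/p}M .$$
On the other hand, splitting the spectrum of $|x_n|$ at any $\delta>0$ gives
$$\|x_nw_n\|_\infty\le\delta+\delta^{-(p-2)/2}\big\||x_n|^{(p-2)/2}w_n\big\|_\infty .$$
By (1), $\|x_nw_n\|_\infty\to0$. The operator $x^2+w^2$ has the same norm as $\begin{pmatrix}x^2&xw\\wx&w^2\end{pmatrix}$. Hence
$$\|x_n+w_n\|_\infty^2\le M^2+3\|x_nw_n\|_\infty ,$$
which is a contradiction.

*There is an invariant quadratic form.* Schatten classes are stable [Ar]. That is, for bounded sequences $(x_n)$ and $(w_k)$, the two iterated ultrafilter limits of $\|x_n+w_k\|$ agree. By Proposition 2,
$$h_x(w,w)=\lim_{\tau\to0}\frac{\|x+\tau w\|^p+\|x-\tau w\|^p-2}{p\tau^2}$$
uniformly on $S\times S$. So the iterated limits of $h_{x_n}(w_k,w_k)$ also agree.

By Grothendieck's double limit criterion [Gr], the functions $w\mapsto h_x(w,w)$, $x\in S$, form a relatively weakly compact subset of $\ell_\infty(S)$. Their closed convex hull is weakly compact, and $G$ acts on it by linear isometries. The Ryll-Nardzewski theorem [RN] gives a fixed point $q$.

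This $q$ is the restriction to $S$ of a continuous quadratic form, and $q\ge c$. It is constant on a dense orbit, hence on $S$. So the square of the norm is a quadratic form. ∎

## 4. One-complemented subspaces of real Schatten classes

A *Jordan triple* is a real linear space of operators which is closed under $(x,y)\mapsto xy^*x$. A *tripotent* is a self-adjoint operator $e$ with $e^3=e$.

A *weighted triple* in $X_p$ is the closure of a space $aA\subset X_p$, where $a$ is a bounded positive operator and $A$ is a Jordan triple of self-adjoint operators which have finite spectrum and commute with $a$.

**Theorem 10.** *Let $1<p<\infty$, $p\ne2$. A closed subspace $Y\subset X_p$ is 1-complemented if and only if it is a disjoint sum of subspaces, each of which is either*

(a) *1-complemented and isometric to a Hilbert space, or*

(b) *a weighted triple.*

*Moreover, the summands of type* (b) *can be chosen so that each is isometric to a closed Jordan triple in $X_p$.*

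The proof is given at the end of this section. We first record the isometric classification.

**Corollary 11.** *Let $1<p<\infty$, $p\ne2$. A real Banach space is isometric to a 1-complemented subspace of a real Schatten class $S_p$ if and only if it is isometric to a closed Jordan triple in a real Schatten class $S_p$.*

Concrete examples are the Schatten classes of rectangular and of self-adjoint matrices over $\mathbb R$, $\mathbb C$ and $\mathbb H$. For the algebraic classification of the building blocks, the real Cartan factors, see [Ka].

Alternative (a) cannot be dropped from Theorem 10. We shall see in the proof that a weighted triple of finite matrices is 1-complemented in $X_q$ for every $1<q<\infty$. The following planes do not have this property.

**Example 1.** Let $\Lambda\subset(1,\infty)$ be a finite set containing $2$, and let $N=\operatorname{card}\Lambda+1$. We construct a real plane $Y$ of complex $N\times N$ matrices which is the range of a real-linear contractive projection on $S_q$ exactly when $q\in\Lambda$.

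Fix $0<d_1<\dots<d_N$ and put $D=\operatorname{diag}(d_k)$. Choose $w\in\mathbb R^N$ with $\sum|w_k|=1$ such that
$$\phi(q)=\sum_kw_kd_k^{\,q-1}$$
vanishes on $\Lambda$. A nontrivial sum of $N$ real exponentials has at most $N-1$ real zeros, so $\phi$ has no other zeros.

Let $E$ and $F$ be the orthogonal projections onto the unit vectors $(\sqrt{|w_k|})_k$ and $(\operatorname{sgn}(w_k)\sqrt{|w_k|})_k$. Then $ED^{q-1}F=0$ if and only if $\phi(q)=0$. For $|\zeta|=1$, define unitaries
$$U_\zeta=\zeta E+\bar\zeta(1-E),\qquad V_\zeta=\zeta^2F+(1-F).$$
For every real matrix $B$,
$$U_\zeta BV_\zeta=\zeta^3EBF+\zeta\big(EB(1-F)+(1-E)BF\big)+\bar\zeta(1-E)B(1-F).$$

Since $EDF=0$, the matrices $U_\zeta DV_\zeta$ form a circle in a real plane $Y$. The duality map of $S_q$ sends this circle to the curve $U_\zeta D^{q-1}V_\zeta$. If $q\in\Lambda$, this curve is again a circle in a real plane. If $q\notin\Lambda$, its real span contains $ED^{q-1}F$, $iED^{q-1}F$ and $D^{q-1}$, so it has dimension at least three. The claim follows from Proposition 1.

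The identifications of Section 2 turn $Y$ into a plane of real symmetric matrices with the same property.

*Proof of Corollary 11.* Every Hilbert space is isometric to a Jordan triple of the form $\{\xi\otimes e+e\otimes\xi:\xi\perp e\}$, with $e$ a fixed unit vector. A disjoint sum of closed Jordan triples is a Jordan triple. So necessity follows from Theorem 10.

Conversely, let $T$ be a closed Jordan triple; by Section 2 we may assume that $T\subset X_p$. If $0\ne x\in T$, then the odd powers of $x/\|x\|_\infty$ converge in $X_p$ to the top spectral tripotent of $x$. Subtracting and repeating, we see that the finite rank elements of $T$ are dense. So $T$ is a weighted triple with $a=1$. ∎

*Proof of Theorem 10.* We begin with sufficiency. Let $a$ and $A$ define a weighted triple. Odd polynomials show that each $x\in A$ is a finite sum $\sum c_ke_k$ of multiples of disjoint tripotents $e_k\in A$. Then
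$$J(ax)=a^{p-1}\sum_k\operatorname{sgn}(c_k)|c_k|^{p-1}e_k, \tag{5}$$
so $J(aA)=a^{p-1}A$. This space is linear, and so is its closure. Proposition 1 shows that weighted triples are 1-complemented, and also that disjoint sums of 1-complemented subspaces are 1-complemented.

For necessity, assume first that $p>2$, and keep the notation of Section 2. Fix a frame $(u_i)_{i\in I}$ of $Y$. Put $s_i=s(u_i)$ and $s_0=1-\sum_is_i$, and define
$$Y_{ij}=\{x_{u_iu_j}:x\in Y\}\subset Y\quad(i\ne j),\qquad Y_i=\{x\in Y:x\perp u_k\text{ for all }k\ne i\}.$$
By Lemmas 3(b) and 4, $P$ vanishes on $s_0X_ps_0$. For $x\in Y$, put $x_i=s_ixs_i+s_ixs_0+s_0xs_i$. Then $Px_i\in Y_i$ by Lemma 3(b). Applying $P$ to the block decomposition of $x$ gives
$$x=\sum_{\{i,j\}}x_{u_iu_j}+\sum_iPx_i, \tag{6}$$
with norm convergence along finite subsets of $I$.

Join $i$ and $j$ by an edge if $u_i$ and $u_j$ are linked. We divide the argument into six assertions.

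**Assertion 1.** *$Y$ is a disjoint sum of irreducible 1-complemented subspaces, one for each connected component of this graph.*

Let $i\ne j$ be non-adjacent, and let $x\in Y_i$, $x'\in Y_j$. We claim that $x\perp x'$. Write $x=\sum c_kw_k$ with disjoint atoms $w_k\in Y_i$.

Suppose that some $w=w_k$ is linked to $u_j$. By (3), $Y$ contains a vector $\omega=(u_j\pm w)\sigma$, where $\sigma$ maps $s_jH$ onto $s(w)H$. We have $s_iw\ne0$, since otherwise $w$ would be disjoint from the whole frame. So $s_i\omega s_j=\pm s_iw\sigma s_j\ne0$, contrary to the choice of $i$ and $j$.

Therefore $s(x)x's_j=0$. It follows that $x'-s_0x's_0$ is disjoint from $x$. By Lemma 3(b), so is $x'=P(x'-s_0x's_0)$. This proves the claim.

For a component $C$, put $Y_C=\{x\in Y:x\perp u_k\text{ for all }k\notin C\}$. This subspace is 1-complemented. By (6), it is the closed span of the spaces $Y_{ij}$ and $Y_i$ with $i,j\in C$. The claim shows that the $Y_C$ are mutually disjoint, and (6) shows that $Y$ is their disjoint sum.

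Suppose that $Y_C$ is a disjoint sum of two subspaces. Each atom $u_i$, $i\in C$, lies in one of them, and linked atoms lie in the same one. The other subspace is then disjoint from the whole frame, so it is zero. This proves Assertion 1.

We may now assume that $Y$ is irreducible. If $Y$ has no two nonzero disjoint vectors, Theorem 9 applies. Otherwise we choose the frame to have at least two elements. By Assertion 1 the graph of every frame of $Y$ is connected. In particular, each $u_i$ is linked to some $u_j$, and all the $u_i$ have the same singular values. Put
$$Y_{ii}=\{x\in Y:x=s_ixs_i\},\qquad Y_{i0}=\{x\in Y:x=s_ixs_0+s_0xs_i\}.$$
We refer to $Y_{ij}$, $Y_{ii}$ and $Y_{i0}$ as the *block spaces*.

**Assertion 2.** *We have $Y_i=Y_{ii}+Y_{i0}$. Each $x\in Y_{i0}$ is a convergent sum of blocks $x_{u_iw}$, for certain atoms $w\perp u_i$. If $u_i$ is linked to $u_j$ by $\sigma$, then there is $x'\in Y_{j0}$ such that*
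$$x'\sigma\xi=x\xi\qquad(\xi\in s_iH). \tag{7}$$

Let $x\in Y_i$. By Lemma 8(a) we may subtract $s_ixs_i$, so assume that $s_ixs_i=0$. Put $x'=P(\sigma x+x\sigma)$. By Lemma 3(b), $x'\in Y_j$. By Lemma 8(b), $s_jx's_j=0$ and (7) holds.

Write $x'=\sum c_kw_k$ with disjoint atoms $w_k$; they are all disjoint from $u_i$. By (7), $xs_i=s(x')xs_i$. Hence
$$s_ix+xs_i=\sum_kx_{u_iw_k},$$
and this vector belongs to $Y$ by Lemma 7. The remaining part $s_0xs_0$ of $x$ then lies in $Y$ and is disjoint from the frame, so it vanishes. Thus $x\in Y_{i0}$. The same reasoning gives $x'\in Y_{j0}$, and Assertion 2 follows.

**Assertion 3.** *There is a bounded positive operator $a$ which commutes with $Y$, whose support dominates the support of every vector of $Y$, and which satisfies $as_i=|u_i|$ for all $i$. Moreover, $a^{p-2}x\in Z$ for every $x$ in a block space.*

For $\lambda>0$, let $H_\lambda$ be the closed span of all vectors $\xi$ and $x\xi$, where $i\in I$, $\xi\in\ker(|u_i|-\lambda)$ and $x\in Y_{i0}$. We show that these spaces are mutually orthogonal. Since $x\xi\in s_0H$, it is enough to consider
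$$x\in Y_{i0},\quad y\in Y_{l0},\quad\xi\in\ker(|u_i|-\lambda),\quad\eta\in\ker(|u_l|-\mu),\quad\lambda\ne\mu,$$
and to prove that $x\xi$ is orthogonal to $y\eta$. By (7) we may assume that $i\ne l$.

Write $y=\sum c_kw_k$ with disjoint atoms and nonzero coefficients, and put $b=\sum|w_k|$. Lemma 7 for the pairs $u_i,w_k$ gives
$$bx\xi=\lambda s(y)x\xi. \tag{8}$$
By (7) we can also write $y\eta=y'\eta'$, where $y'\in Y_{j0}$, $j\ne l$, and $\eta'\in\ker(|u_j|-\mu)$. Applying (8) to $y'$ and $\eta'$ gives $by\eta=\mu y\eta$. Thus
$$\lambda(x\xi,y\eta)=(bx\xi,y\eta)=\mu(x\xi,y\eta),$$
as required.

Let $a$ equal $\lambda$ on $H_\lambda$, and $0$ on the orthogonal complement of all these spaces. Then $as_i=|u_i|$. The operator $a$ commutes with $Y_{ij}$ by Lemma 7, and with $Y_{ii}$ by Lemma 8(a). For $x\in Y_{i0}$ we have $axs_i=xs_ia$ by construction, and taking adjoints gives $ax=xa$. By (6) and Assertion 2, $a$ commutes with $Y$. The statement about supports is clear from the construction.

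The inclusion $a^{p-2}x\in Z$ follows from Lemma 7 for $Y_{ij}$, and from Lemma 8(a) for $Y_{ii}$. For $x\in Y_{i0}$, the operator $a^{p-2}x$ represents the functional $h_{u_i}(x,\cdot)$, so Lemma 3(a) applies. This proves Assertion 3.

Let $\lambda_1=\|a\|_\infty$, and let $\Pi$ be the projection onto $H_{\lambda_1}$. It commutes with $Y$. The number $d=\operatorname{rank}(\Pi u_i)$ is finite, positive and independent of $i$.

For finite $F\subset I$ with at least two elements, put
$$Y_F=\{x\in Y:x\perp u_k\text{ for all }k\notin F\}.$$
This is the sum of the block spaces with indices in $F\cup\{0\}$. The union $Y^0$ of the spaces $Y_F$ is a dense linear subspace of $Y$.

**Assertion 4.** *The map $x\mapsto\Pi x$ is injective on $Y$. Every $y\in Y_F$ is a finite combination of disjoint atoms $w\in Y_F$, and every atom $w\in Y_F$ is a positive multiple of $a\operatorname{sgn}(w)$.*

Suppose that $y\in Y$ and $\Pi y=0$. Let $u,v$ be disjoint atoms with $\Pi(|u|+|v|)\ne0$. Then $\Pi E_{\pm1}y=0$. By (3), a nonzero $E_{\pm1}y$ has the same support as $u+v$. So $y_{uv}=0$.

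If $\Pi x=0$, apply this observation to each block component $y$ of $x$:

- for $y\in Y_{ij}$, use the pair $u_i,u_j$;
- for $y\in Y_{ii}$, use the pair $u_i^+,u_i^-$ and the second equality in (4);
- for $y\in Y_{i0}$, use the pairs $u_i,w$ of Assertion 2.

All components vanish, so $x=0$.

If $y\in Y_F$, then $\Pi y$ has rank at most $2d\operatorname{card}F$. By injectivity, only finitely many atoms occur in a disjoint decomposition of $y$. They belong to $Y_F$, since their supports lie under $s(y)$.

Finally, let $w\in Y_F$ be an atom. By Assertion 3, $z=a^{p-2}w\in Z$. The vector $J^{-1}z\in Y$ commutes with $w$ and has the same support. By Lemma 4, $z$ is a multiple of $Jw$. Since $p\ne2$, it follows that $|w|$ is a multiple of $as(w)$. This proves Assertion 4.

Consequently, each $y\in Y^0$ has a unique representation $y=a\theta(y)$, where $\theta(y)$ is a bounded operator supported on $s(a)H$. The map $\theta$ is linear. Put $A=\theta(Y^0)$. Each element of $A$ is a finite combination of disjoint tripotents from $A$, so $A$ is closed under cubes. Over the reals this does not yet make $A$ a Jordan triple.

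**Assertion 5.** *$A$ is a Jordan triple.*

We first show that every atom $w\in Y_F$ is linked to some atom. Let $L\subset H_{\lambda_1}$ be the finite-dimensional space spanned by the ranges of $\Pi w$ and $\Pi u_i$, $i\in F$. Put
$$Y'=\{x\in Y_F:\operatorname{ran}\Pi x\subset L\}.$$
This is the intersection of $Y$ with a corner, so it is 1-complemented. It is finite-dimensional by Assertion 4.

Fix $y=\sum_{i\in F}c_iu_i$ with distinct $c_i>0$. A vector of $Y'$ which commutes with $y$ also commutes with $a$, hence with $\theta(y)$, and hence with every $u_i$. So it lies in $\operatorname{span}\{u_i:i\in F\}$.

Maximize $Jy$ on the orbit of $w$ under the compact isometry group of $Y'$. By Lemma 5, the maximizer $gw$ commutes with $y$. Being an atom, it equals $\pm u_i$ for some $i$. For $j\in F\setminus\{i\}$, the vector $g^{-1}u_j$ is disjoint from $w$. Thus $w$ belongs to a frame of $Y$ with at least two elements. The graph of that frame is connected, so $w$ is linked to some atom.

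Now let $x\in A$ and $y\in Y^0$. Write $x=\sum c_ke_k$, where $e_k=\operatorname{sgn}(w_k)$ for finitely many disjoint atoms $w_k\in Y^0$. Then
$$xyx=\sum_kc_k^2\,e_kye_k+\sum_{k<l}c_kc_l\,(e_kye_l+e_lye_k).$$
For the pair $w_k,w_l$, the expression in parentheses equals $E_1y-E_{-1}y$. It belongs to $Y^0$ by Lemma 6.

For a diagonal term, put $e=e_k$ and $\hat y=e^2ye^2$. Since $w_k$ is linked to some atom, Lemma 8(a) gives $\hat y\in Y^0$. Polarizing the cube shows that
$$e^2\theta(\hat y)+e\theta(\hat y)e+\theta(\hat y)e^2=2\theta(\hat y)+e\theta(\hat y)e$$
belongs to $A$. Hence $eye=e\hat ye\in Y^0$.

Thus $x\theta(y)x\in A$, which proves Assertion 5. In particular, $Y$ is a weighted triple.

**Assertion 6.** *Every atom $w\in Y^0$ satisfies $w=a\operatorname{sgn}(w)$ and $\operatorname{rank}(\Pi w)=d$.*

Take $Y'$ and $y$ as in the preceding proof. The space $A'=\theta(Y')$ is a Jordan triple. If $x,x',x''\in A'$ and $K=[x,x']$, then
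$$[K,x'']=(xx'x''+x''x'x)-(x'xx''+x''xx')\in A' .$$
Since $K$ is skew-adjoint and commutes with $a$, conjugation by $e^{\tau K}$ preserves $Y'$. Let $\Gamma$ be the closure in $GL(Y')$ of the group generated by these conjugations. It is compact and preserves singular values.

Let $\tilde w$ maximize $Jy$ on $\Gamma w$. We have $Jy=a^{p-1}\theta(y')$, where $y'=\sum c_i^{p-1}u_i$. Differentiating along $K=[\theta(\tilde w),\theta(y')]$ gives
$$0=\operatorname{tr}\big(K[\tilde w,Jy]\big)=\operatorname{tr}(a^pK^2).$$
So $K=0$, and $\tilde w$ commutes with $y'$. As before, $\tilde w=\pm u_i$ for some $i$. Hence $w$ has the same singular values as $u_i$.

By Assertion 4, $w=c\,a\operatorname{sgn}(w)$ with $c>0$, and $\Pi w\ne0$. Comparing the largest singular values gives $c=1$, and comparing their multiplicities gives $\operatorname{rank}(\Pi w)=d$. This proves Assertion 6.

Every $x\in A$ is therefore a finite sum $\sum c_ke_k$, with disjoint tripotents $e_k\in A$ satisfying $\operatorname{tr}(a^pe_k^2)=1$ and $\operatorname{rank}(\Pi e_k)=d$. Consequently
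$$\|ax\|^p=\sum_k|c_k|^p=d^{-1}\|\Pi x\|^p. \tag{9}$$
So $Y$ is isometric to the closure in $X_p$ of the Jordan triple $\Pi A$. This completes the proof for $p>2$.

Finally, let $1<p<2$. By Proposition 1, $Z=J(Y)$ is 1-complemented in $X_{p'}$, so it is a disjoint sum of subspaces $Z_k$ as above. Since $J$ preserves supports, $Y$ is the disjoint sum of the 1-complemented subspaces $Y_k=J^{-1}(Z_k)$, and $Y_k$ is isometric to $Z_k^*$.

If $Z_k$ is a Hilbert space, so is $Y_k$. If $Z_k$ is the closure of $bA$, then (5), with $p'$ in place of $p$, shows that $Y_k$ is the closure of $aA$, where $a=b^{p'-1}$. Here $a^p=b^{p'}$, and $a$ and $b$ have the same top eigenspace. So (9) holds for $Y_k$ as well. ∎

## References

[An] T. Ando, *Contractive projections in $L_p$ spaces*, Pacific J. Math. 17 (1966).

[Ar] J. Arazy, *On stability of unitary matrix spaces*, Proc. Amer. Math. Soc. 87 (1983), 317–321.

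[AF1] J. Arazy and Y. Friedman, *Contractive projections in $C_1$ and $C_\infty$*, Mem. Amer. Math. Soc. 13 (1978), no. 200.

[AF2] J. Arazy and Y. Friedman, *Contractive projections in $C_p$*, Mem. Amer. Math. Soc. 95 (1992), no. 459.

[Arh] C. Arhancet, *A modular theory of contractive projections on Banach spaces with applications to noncommutative $L^p$-spaces*, arXiv:2610.03375.

[AR] C. Arhancet and Y. Raynaud, *2-positive contractive projections on noncommutative $L^p$-spaces*, J. Operator Theory (2024).

[BFL] Y. Benyamini, P. Flinn and D. R. Lewis, *A space without 1-unconditional basis which is 1-complemented in a space with a 1-unconditional basis*, Texas Functional Analysis Seminar 1983–1984, Longhorn Notes.

[BL] S. J. Bernau and H. E. Lacey, *The range of a contractive projection on an $L_p$-space*, Pacific J. Math. 53 (1974).

[Bo] E. Boffy, *Positive contractive projections in Schatten spaces*, arXiv:2509.23701.

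[Ca] B. Calvert, *Convergence sets in reflexive Banach spaces*, Proc. Amer. Math. Soc. 47 (1975).

[Gr] A. Grothendieck, *Critères de compacité dans les espaces fonctionnels généraux*, Amer. J. Math. 74 (1952).

[Hu] G. A. Hunt, *A theorem of Elie Cartan*, Proc. Amer. Math. Soc. 7 (1956).

[KW] N. J. Kalton and G. V. Wood, *Orthonormal systems in Banach spaces and their applications*, Math. Proc. Cambridge Philos. Soc. 79 (1976).

[Ka] W. Kaup, *On real Cartan factors*, Manuscripta Math. 92 (1997), 191–222.

[LRR] C. Le Merdy, É. Ricard and J. Roydor, *Completely 1-complemented subspaces of Schatten spaces*, Trans. Amer. Math. Soc. 361 (2009).

[LRG] B. Lemmens, B. Randrianantoanina and O. van Gaans, *Second derivatives of norms and contractive complementation in vector-valued spaces*, Studia Math. 179 (2007).

[Mc] C. A. McCarthy, *$c_p$*, Israel J. Math. 5 (1967), 249–271.

[PS] D. Potapov and F. Sukochev, *Fréchet differentiability of $\mathcal S^p$ norms*, Adv. Math. 262 (2014); arXiv:1306.0362.

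[Ro] H. P. Rosenthal, *The Lie algebra of a Banach space*, Lecture Notes in Math. 1166, Springer, 1985.

[RN] C. Ryll-Nardzewski, *On fixed points of semigroups of endomorphisms of linear spaces*, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., vol. II, 1967.

[Sta] L. L. Stachó, *A counterexample concerning contractive projections of real JB\*-triples*, Publ. Math. Debrecen 58 (2001).

[Ste] C. Stegall, *Optimization of functions on certain subsets of Banach spaces*, Math. Ann. 236 (1978).
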